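\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\NC}{\mathcal{NC}^2}
\newcommand{\OV}{\mathcal{OV}^2}

\begin{document}

\baselineskip=17pt

\title[The V-monotone central limit theorem]{A short proof of the V-monotone central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Dacko's central limit theorem for V-monotone independence and of his formula for the moment generating function of the limit law. The limit moments are read off from the definition of independence. Removing the block with the largest label gives a recurrence for them, and the recurrence is a differential equation with separated variables.
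\end{abstract}

\subjclass[2020]{Primary: 46L53. Secondary: 05A15, 05A18.}

\keywords{Non-commutative probability, V-monotone independence, central limit theorem, ordered non-crossing partitions}

\maketitle

\section{Introduction}
Each notion of non-commutative independence has its own central limit law. Free independence leads to the semicircle law~\cite{VDN}, Boolean independence to the Bernoulli law~\cite{SW}, and monotone and anti-monotone independence to the arcsine law~\cite{Muraki}. In each case the moments of the limit count certain non-crossing pair partitions, with a suitable normalization.

Dacko~\cite{D1} combined the monotone and anti-monotone models into one, called V-monotone independence. His main result has two parts. The first is the central limit theorem~\cite[Theorem~5.3]{D1}: the limit moment of order $2k$ is $v_k/k!$, where $v_k$ counts the V-monotonically ordered non-crossing pair partitions with $k$ blocks. The second is an implicit formula for the generating function of these moments~\cite[Corollary~7.9]{D1}. Starting from that formula, he later found the density of the limit law~\cite{D2}, and Dacko and Oussi studied a Poisson-type deformation~\cite{DO}.

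In~\cite{D1}, the first part is deduced from a formula for all mixed moments, which is proved by constructing a functional on a free product of algebras and verifying that it is well defined and satisfies the axioms. The second part takes a longer route. A two-index recurrence~\cite[Lemma~5.4]{D1} proves hard to use, so the limit law is realized on a continuous Fock space, by approximation from a discrete one. This gives two families of polynomials, then an integral equation, and finally an Abel differential equation of the second kind. In the introduction of~\cite{D2}, a simple recursion for the moments is considered impossible.

We prove both parts (Theorems~\ref{thm:CLT} and~\ref{thm:MGF}) without any of these constructions, and we use no result of the papers above. For the first, we multiply by $a_1+\dots+a_N$ one factor at a time and center the result. For the second, we observe that the block with the largest label cannot have both an inner and an outer block. This yields a one-index recurrence, which says that $f(u)=\sum_k v_ku^k/k!$ satisfies
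$$
(1-2u)f'=f^3-f^2+f.
$$
One integration finishes the proof. To our knowledge, this recurrence has not been noticed before.

The techniques have well-known sources. Successive centering appears in~\cite[Proposition~3.4]{D1}, and our expansion of moments is a special case of the mixed moment formula of~\cite[Section~3]{D1}, obtained directly. Expansions along weighted paths are classical~\cite{Flajolet}; they are used for operators on the V-monotone Fock space in~\cite{DO}, and related moment formulas hold for independences defined by trees and digraphs~\cite{JL,JOW}. Discarding terms with too few free indices is the usual argument for algebraic central limit theorems~\cite{Speicher}. Removing an extreme label is the standard way to count increasing trees~\cite{BFS} and monotonically ordered partitions (see~\cite{BBCN}). Non-plane forests with unimodal labelings were counted in~\cite{AA}.

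\section{Combinatorial definitions}
We write $[n]=\{1,\dots,n\}$. A sequence $\bi=(i_1,\dots,i_r)$ of positive integers is \emph{V-shaped} if it is empty or if $i_1>\dots>i_m<\dots<i_r$ for some $m\in[r]$. The following properties are immediate.
\begin{itemize}
\item[(V1)] Consecutive terms of a V-shaped sequence form a V-shaped sequence.
\item[(V2)] A V-shaped sequence has no \emph{peak} $i_{l-1}<i_l>i_{l+1}$.
\item[(V3)] If $j$ exceeds all terms of $\bi$, then each of $(j,\bi)$ and $(\bi,j)$ is V-shaped if and only if $\bi$ is.
\end{itemize}

Let $\NC(2k)$ be the set of non-crossing partitions of $[2k]$ into two-element blocks. The elements of a block are its \emph{legs}. If a block $B$ lies between the legs of a block $B'$, then $B$ is \emph{inner} with respect to $B'$, and $B'$ is \emph{outer} with respect to $B$. The blocks outer with respect to $B$ are nested in one another. Listed from the outermost one and followed by $B$ itself, they form the \emph{chain} of $B$.

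\begin{definition}
A labeling of the blocks of $\pi\in\NC(2k)$ by positive integers is \emph{V-monotone} if the labels along the chain of every block form a V-shaped sequence. Let $\OV(2k)$ be the set of pairs $(\pi,\mathfrak{i})$, where $\pi\in\NC(2k)$ and $\mathfrak{i}\colon\pi\to[k]$ is a bijective V-monotone labeling. We put $v_k=|\OV(2k)|$, so that $v_0=1$.
\end{definition}

This agrees with the definition in~\cite{D1}, by (V1) and because reversing a sequence preserves the V shape. Only the relative order of the labels matters, so any $k$-element set of labels gives the same number $v_k$. A partition in $\NC(2k)$ is determined by its set of left legs, and hence
\begin{equation}\label{eq:bound}
v_k\le 4^k\,k!.
\end{equation}

\section{V-monotone independence}
Let $\mathcal{A}$ be a complex algebra with unit $\one$, and let $\varphi$ be a linear functional on $\mathcal{A}$ with $\varphi(\one)=1$. In particular, $(\mathcal{A},\varphi)$ may be a $C^*$-probability space. For $i\ge1$, let $\mathcal{A}_i\subseteq\mathcal{A}$ be a subalgebra with its own unit $\one_i$, and assume that $\varphi(\one_i)=1$.

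An element $b$ is \emph{centered} if $\varphi(b)=0$. An \emph{alternating product of type} $(i_1,\dots,i_n)$ is an expression $b_1\cdots b_n$ with $b_l\in\mathcal{A}_{i_l}$ and $i_1\ne i_2\ne\dots\ne i_n$. If all its factors are centered, we call it a \emph{word}. The empty word is $\one$. The alternating products span the algebra $\mathcal{B}$ generated by $\one$ and all the $\mathcal{A}_i$.

\begin{definition}[{\cite[Definition~3.2]{D1}}]\label{def:indep}
The algebras $\mathcal{A}_i$ are \emph{V-monotonically independent} if, for every alternating product $b_1\cdots b_n$ of type $(i_1,\dots,i_n)$ with $n\ge1$:
\begin{itemize}
\item[(i)] $\varphi(b_1\cdots b_n)=0$ whenever $b_1,\dots,b_n$ are centered;
\item[(ii)] whenever $l\in[n]$ and $b_1,\dots,b_{l-1}$ are centered, the moment
$$
\varphi(b_1\cdots b_{l-1}\one_{i_l}b_{l+1}\cdots b_n)
$$
equals $\varphi(b_1\cdots b_{l-1}b_{l+1}\cdots b_n)$ if $(i_1,\dots,i_l)$ is V-shaped, and $0$ otherwise.
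\end{itemize}
Random variables $a_i$ are V-monotonically independent if they belong to such algebras, $a_i\in\mathcal{A}_i$.
\end{definition}

In~\cite{D1}, the cases in (ii) are distinguished by comparing $l$ with the length of the longest V-shaped initial segment of the type. By (V1), this is the same condition. From now on, the algebras $\mathcal{A}_i$ are V-monotonically independent.

\begin{lemma}\label{lem:words}
Let $w$ be a word of type $\bi$ and let $x\in\mathcal{B}$.
\begin{itemize}
\item[(a)] If $\bi$ is not V-shaped, then $\varphi(wx)=0$.
\item[(b)] If $(\bi,j)$ is V-shaped, then $\varphi(w\one_jx)=\varphi(wx)$.
\end{itemize}
\end{lemma}

\begin{proof}
By linearity, we may assume that $x$ is an alternating product.

(a) Let $\bi=(i_1,\dots,i_r)$. Merge the last factor of $w$ with the first factor of $x$ if their indices agree. Then $wx$ is an alternating product $c_1\cdots c_n$ whose type $(i_1,\dots,i_n)$ begins with $\bi$, and $c_1,\dots,c_{r-1}$ are centered. For $l=r,\dots,n$ in turn, replace $c_l$ by $c_l-\varphi(c_l)\one_{i_l}$. Since $(i_1,\dots,i_l)$ is not V-shaped, (ii) shows that no replacement changes the moment. At the end, the moment is $0$ by (i).

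(b) If the first factor of $x$ has index $j$, then $\one_jx=x$. Otherwise $w\one_jx$ is an alternating product and (ii) applies.
\end{proof}

\section{Central limit theorem}

\begin{theorem}\label{thm:CLT}
Let $a_1,a_2,\dots$ be V-monotonically independent random variables whose moments $\varphi(a_i^p)$ do not depend on $i$, with $\varphi(a_i)=0$ and $\varphi(a_i^2)=1$. Put $S_N=(a_1+\dots+a_N)/\sqrt{N}$. Then, for every $n\ge0$,
$$
\lim_{N\to\infty}\varphi(S_N^n)=
\begin{cases}
|\OV(2k)|/k! & \text{if $n=2k$,}\\
0 & \text{if $n$ is odd.}
\end{cases}
$$
\end{theorem}

\begin{proof}
Fix $n\ge1$ and let $s=a_1+\dots+a_N$. Define centered elements $a_i^{(p)}\in\mathcal{A}_i$ by
$$
a_i^{(1)}=a_i,\qquad a_i^{(p+1)}=a_i^{(p)}a_i-\beta_{p+1}\one_i,\qquad\text{where }\beta_{p+1}=\varphi\big(a_i^{(p)}a_i\big).
$$
By induction, $a_i^{(p)}$ is a linear combination of $\one_i,a_i,\dots,a_i^p$ with coefficients independent of $i$, and so $\beta_{p+1}$ is independent of $i$. We have $\beta_2=1$.

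Let $w=w'a_i^{(p)}$ be a word of V-shaped type $\bi$ with last factor $a_i^{(p)}$, where $i\in[N]$. For $x\in\mathcal{B}$ we have
\begin{equation}\label{eq:step}
\varphi(wsx)=\sum_{\substack{j\in[N]\\ (\bi,j)\text{ V-shaped}}}\varphi(wa_jx)
+\varphi\big(w'a_i^{(p+1)}x\big)+\beta_{p+1}\,\varphi(w'x).
\end{equation}
Indeed, for $j\ne i$ the product $wa_j$ is a word of type $(\bi,j)$, so Lemma~\ref{lem:words}(a) leaves only the terms in the sum. For $j=i$, write $wa_i=w'a_i^{(p+1)}+\beta_{p+1}w'\one_i$ and use Lemma~\ref{lem:words}(b). For the empty word, \eqref{eq:step} holds trivially with the last two terms omitted.

Thus a factor $s$ is absorbed into $w$ by one of three moves: \emph{opening} a new factor $a_j$, subject to the type remaining V-shaped; \emph{raising} the last factor from $a_i^{(p)}$ to $a_i^{(p+1)}$; or \emph{closing}, that is, deleting, the last factor $a_i^{(p)}$, with weight $\beta_{p+1}$. Start from the empty word and apply \eqref{eq:step} with $x=s^{n-1},\dots,s,\one$. This expands $\varphi(s^n)$ into a sum over sequences of $n$ moves. By (i), only those that end at the empty word contribute; call them \emph{histories}. Each history contributes the product of the weights of its closings, which is bounded independently of $N$.

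A history with $k$ openings has $k$ closings and $n-2k$ raisings, and there are at most $3^nN^k$ such histories. If there is a raising, then $k\le(n-1)/2$. Hence the histories with a raising contribute $O(N^{(n-1)/2})$ in total. This settles the case of odd $n$.

Let $n=2k$. Each history without raisings contributes $\beta_2^k=1$. Pair the time at which a factor is opened with the time at which it is closed, and label the pair with the index of that factor. This is the usual bijection between balanced sequences of brackets and $\NC(2k)$, with labels attached. Just after a block is opened, the type of the word is the sequence of labels along the chain of that block. So these histories correspond bijectively to partitions in $\NC(2k)$ with a V-monotone labeling by elements of $[N]$. Exactly $\binom{N}{k}v_k$ of them have distinct labels, and $O(N^{k-1})$ have a repeated label. Therefore
$$
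\varphi(s^{2k})=\binom{N}{k}v_k+O(N^{k-1/2}),
$$
and it remains to divide by $N^k$.
\end{proof}

\begin{remark}
If the $a_i$ are self-adjoint elements of a $C^*$-probability space, then \eqref{eq:bound} and the method of moments show that the distributions of $S_N$ converge weakly to a probability measure on $[-2,2]$. This is the \emph{standard V-monotone Gaussian distribution}.
\end{remark}

We turn to the recurrence for the limit moments.

\begin{lemma}\label{lem:rec}
For every $k\ge0$,
\begin{equation}\label{eq:rec}
v_{k+1}=(2k+1)\,v_k+\sum_{\substack{p+q+r=k\\ p,r\ge0,\ q\ge1}}\frac{k!}{p!\,q!\,r!}\,v_pv_qv_r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi\in\NC(2k+2)$ be labeled bijectively by $[k+1]$, and let $B$ be the block with label $k+1$. If $B$ has both an inner and an outer block, then its label is a peak in the chain of the inner block, and by (V2) the labeling is not V-monotone. Two cases remain.

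\textbf{Case 1: $B$ has no inner block.} Then the legs of $B$ are adjacent, and $B$ occurs only at the end of its own chain. By (V3), the labeling is V-monotone if and only if it is so after $B$ is deleted. We may therefore take any element of $\OV(2k)$ and insert $B$ into any of its $2k+1$ gaps, the two ends included. This gives the first term.

\textbf{Case 2: $B$ has an inner block but no outer block.} Then the other blocks form three non-crossing pair partitions: to the left of $B$, between its legs, and to its right. Let them have $p$, $q\ge1$ and $r$ blocks. The chains of the left and right partitions are chains in $\pi$, and the chains of the middle one become chains in $\pi$ when $B$ is put in front. By (V3), the labeling of $\pi$ is V-monotone if and only if all three partitions are labeled V-monotonically. We distribute the labels $1,\dots,k$ among them in $k!/(p!\,q!\,r!)$ ways, and then choose the three labeled partitions in $v_pv_qv_r$ ways. This gives the sum.
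\end{proof}

\begin{example}
The recurrence gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$k$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\
\hline
$v_k$ & $1$ & $4$ & $28$ & $278$ & $3\,564$ & $55\,928$ & $1\,037\,708$ & $22\,217\,720$ & $539\,070\,560$\\
\hline
\end{tabular}
\end{center}
They agree with~\cite[Example~5.5]{D1}. The next value is $v_{10}=14\,616\,331\,912$. The entry $1\,731\,430\,024$ in the arXiv version of that table is its remainder modulo $2^{32}$.
\end{example}

\section{Moment generating function}
By Theorem~\ref{thm:CLT}, the moment generating function of the limit law is
$$
M(z)=\sum_{k=0}^{\infty}\frac{v_k}{k!}\,z^{2k}.
$$
By \eqref{eq:bound}, this series converges for $|z|<\frac12$.

\begin{definition}
For $t\ge0$, let
$$
T(t)=\int_t^1\frac{y\,dy}{y^2-y+1}
=-\frac12\log(t^2-t+1)-\frac{1}{\sqrt3}\Big(\arctan\frac{2t-1}{\sqrt3}-\frac{\pi}{6}\Big).
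$$
This function decreases strictly from $\sqrt3\pi/9$ to $-\infty$. We denote by $S\colon(0,e^{\sqrt3\pi/9}]\to[0,\infty)$ the inverse of $t\mapsto e^{T(t)}$.
\end{definition}

\begin{theorem}\label{thm:MGF}
For $-\frac12<z<\frac12$, we have
$$
M(z)=\left[S\left(\frac{1}{\sqrt{1-2z^2}}\right)\right]^{-1}.
$$
\end{theorem}

\begin{proof}
Let $f(u)=\sum_{k\ge0}v_ku^k/k!$ for $|u|<\frac14$, so that $M(z)=f(z^2)$. Multiplying \eqref{eq:rec} by $u^k/k!$ and summing over $k$, we get $f'=2uf'+f+f^2(f-1)$, that is,
\begin{equation}\label{eq:ODE}
(1-2u)f'=f\,(f^2-f+1).
\end{equation}
For $0\le u<\frac14$ we have $f(u)\ge1$, and the chain rule together with \eqref{eq:ODE} gives
$$
\frac{d}{du}\,T\Big(\frac1f\Big)=\frac{f'}{f\,(f^2-f+1)}=\frac{1}{1-2u}.
$$
Since $f(0)=1$ and $T(1)=0$, it follows that $e^{T(1/f(u))}=(1-2u)^{-1/2}$. Now apply $S$ and put $u=z^2$.
\end{proof}

\begin{remark}
The substitution $f(u)=A\big(-\frac12\log(1-2u)\big)$ turns \eqref{eq:ODE} into $A'=A-A^2+A^3$ with $A(0)=1$. The solution of this equation is the exponential generating function of the sequence $1,1,2,8,46,340,\dots$, recorded in~\cite{OEIS}.
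\end{remark}

\end{document}
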